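# Staggered solitons and first-order symmetry breaking in the dipolar dual-core coupler

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the ground states of a dipolar condensate held in two tunnel-coupled cores, with diameter $b$, separation $a$ and hopping rate $\kappa$. Earlier numerical work found supercritical symmetry breaking at $a>b$ and subcritical symmetry breaking at $a<b$, in both cases toward solitons with unequal core populations. We prove that the transition is of the first order whenever $a/b$ or $\kappa b^2$ is small, hence also in weakly-coupled systems with thin pipes. Sharp asymptotic laws for the critical norm are derived. We also show that the symmetry can break in a second way. At large norm the ground state is unique up to symmetries. It is concentrated in one core if $a/b>(2/5)^{5/6}\approx0.466$. Below this ratio it is *staggered*: the populations are exactly equal, and the two components are displaced along the axis. The two phases meet on a first-order line, which is located asymptotically. The ground states are orbitally stable, while symmetric flat states are always unstable on the infinite line.

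## I. INTRODUCTION

Dipole-dipole interactions (DDIs) in Bose-Einstein condensates are long-ranged and anisotropic [1]. They can bind atoms or solitons held in separate tubes. Without tunneling, this produces soliton dimers [2], few-body complexes [3] and clustered crystals [4].

Tunneling turns a pair of tubes into a coupler, whose basic nonlinear effect is spontaneous symmetry breaking (SSB). For solitons in the Kerr coupler, the bifurcation point is known exactly [5]. Variational and numerical studies show that this bifurcation is weakly subcritical [6,7]. Shi *et al.* found numerically that a thermal nonlocality can make it supercritical [8].

Li, Liu, Pang and Malomed [9] introduced the dipolar coupler, in which the DDIs also act between the cores. Their computations gave a supercritical bifurcation, with $P_{\rm cr}\approx3b^2$, in the weakly-coupled system ($a>b$). In the strongly-coupled system ($a<b$) they gave a subcritical bifurcation and a region of stable flat states. Later work on lattice versions with tilted dipoles found *cross-symmetric* solitons, whose components are mirror images of each other [10,11]. There the tilt makes the inter-core kernel itself asymmetric. We know of no rigorous results for the model of Ref. [9].

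Our aim is to determine the order of the transition and the ground state beyond it. Theorem 1 shows that the order is not decided by the sign of $a-b$, and replaces the fit for $P_{\rm cr}$ by asymptotically exact laws. Theorem 2 establishes a phase absent from the diagrams of Ref. [9]. In this phase, cross-symmetric solitons appear spontaneously although the kernel is even. The imbalance $P_1/P-1/2$, used in Ref. [9] to detect SSB, vanishes identically in it.

Section II formulates the model and constructs its ground states. Section III treats the order of the transition, Sec. IV the phases at large norm, and Sec. V concludes. No numerical computations are used.

## II. THE MODEL AND ITS GROUND STATES

### A. The coupled Gross-Pitaevskii equations

As in the main part of Ref. [9], the dipoles point along the cores and contact interactions are absent. For $n=1,2$ and $\kappa>0$,

$$
i\partial_t\psi_n=-\tfrac12\psi_n''-\kappa\psi_{3-n}-(K*|\psi_n|^2)\psi_n+(Q*|\psi_{3-n}|^2)\psi_n, \tag{1}
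$$

$$
K(x)=(b^2+x^2)^{-3/2},\qquad Q(x)=\frac{a^2-2x^2}{2(a^2+x^2)^{5/2}}=-\frac12\frac{d^2}{dx^2}(a^2+x^2)^{-1/2}.
$$

The normalization of $Q$ is that of the stationary and $\mathcal{PT}$-symmetric equations of Ref. [9]. (Its Eq. (1) is printed with an additional factor $1/2$.)

We have $\int K=2/b^2$, $0<K\le K(0)$ and $|Q|\le Q(0)=1/(2a^3)$. The Fourier transform of $Q$ is $\hat Q(k)=k^2\mathsf K_0(a|k|)\ge0$, where $\mathsf K_0$ is the Macdonald function. Since $Q'=x(6x^2-9a^2)/[2(a^2+x^2)^{7/2}]$, the minimum $-Q_m$ of $Q$ is attained exactly at $x=\pm d$, where

$$
d=\sqrt{3/2}\,a,\qquad Q_m=(2/5)^{5/2}a^{-3},\qquad \beta\equiv Q''(d)=9(2/5)^{7/2}a^{-5}. \tag{2}
$$

Let $P$ be the total norm. Put $\psi=\sqrt P\,u$ with $\|u\|=1$, and $\rho_n=|u_n|^2$. Norms without a subscript are $L^2$ norms. Up to a constant, the energy per atom is

$$
E(u)=T+\kappa\|u_1-u_2\|^2+PI(\rho),\qquad T=\tfrac12\|u'\|^2, \tag{3}
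$$

$$
I(\rho)=-\tfrac12\sum_n\langle\rho_n,K*\rho_n\rangle+\langle\rho_1,Q*\rho_2\rangle .
$$

A *ground state* minimizes $E$ over $u\in H^1$ with $\|u\|=1$. Denote the infimum by $e(P)$, and the infimum over *symmetric* states, $u_1=u_2$, by $e_s(P)$. A change of the length unit maps $(a,b,P,\kappa)$ to $(a/\ell,b/\ell,P/\ell,\kappa\ell^2)$. The essential parameters are therefore $r=a/b$, $\kappa b^2$ and $P/b$.

For real states we also use

$$
p=\frac{u_1+u_2}{\sqrt2},\quad w=\frac{u_1-u_2}{\sqrt2},\quad \sigma=p^2+w^2,\quad U=K-Q,\quad W=K+Q .
$$

In these variables,

$$
E=\tfrac12\|p'\|^2+\tfrac12\|w'\|^2+2\kappa\|w\|^2-\tfrac P4\langle\sigma,U*\sigma\rangle-P\langle pw,W*(pw)\rangle. \tag{4}
$$

Below, $c$ and $C$ denote positive constants. We repeatedly use $\|\sigma\|_\infty\le\|u'\|$.

### B. Solitons and flat states

**Lemma 1.** For all $a,b,\kappa,P>0$ one has $e\le e_s<0$. Minimizing sequences are precompact in $H^1$ modulo translations. The set of ground states is nonempty and orbitally stable. Up to a constant phase, both components of a ground state are strictly positive.

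*Proof.* Since $\int U=2/b^2>0$, a symmetric state dilated to a large width $L$ has $E=O(L^{-2})-c/L<0$.

For compactness we follow Lions [12]. The functional $I$ is bounded, so a minimizing sequence is bounded in $H^1$. Also $|I|\le C\|u\|_4^4$ and $e<0$, so the sequence cannot vanish. After translations, a subsequence has a weak limit of squared norm $\theta>0$.

The kernels are bounded and decay at infinity, so the energy splits asymptotically between this limit and the remainder. The quadratic part of (3) is nonnegative, so a state of squared norm $\theta\le1$ has energy at least $\theta^2e$. Hence $e\ge[\theta^2+(1-\theta)^2]e$, which forces $\theta=1$. Convergence of the energy then gives convergence in $H^1$.

Equation (1) is globally well posed in $H^1$, because its nonlinearity is locally Lipschitz and the conserved quantities control the $H^1$ norm. Orbital stability follows from the compactness by the Cazenave-Lions argument [13].

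Finally, $(|u_1|,|u_2|)$ is also a minimizer. It solves

$$
(Hu)_n\equiv-\tfrac12u_n''+PV_nu_n+\kappa(u_n-u_{3-n})=\lambda u_n,\qquad V_n=-K*\rho_n+Q*\rho_{3-n}, \tag{5}
$$

with $\lambda=E+PI$. At a zero of a nonnegative $u_n$, Eq. (5) forces both components and their first derivatives to vanish, which would give $u\equiv0$. So both moduli are positive. Equality of the two energies then requires a common constant phase. ∎

From now on, ground states are taken positive. Since $I$ is bounded, ground states at norms $P_j\to P$ form a minimizing sequence at $P$.

A symmetric flat state with density $n_0$ per core has in-phase perturbations with the dispersion relation

$$
\omega^2=\tfrac12k^2\left[\tfrac12k^2-2n_0\hat U(k)\right].
$$

Because $\hat Q(0)=0$, we have $\hat U(0)=2/b^2>0$, and long waves grow for every $a$, $b$ and $n_0>0$. The stable flat states obtained in Ref. [9] with periodic boundary conditions thus do not persist on the infinite line.

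### C. The critical norm

Let $P_c$ be the infimum of the norms at which some ground state is not symmetric. In particular, $e(P)<e_s(P)$ implies $P_c\le P$.

Replacing $(p,w)$ by $(\sqrt\sigma,0)$ in (4) lowers the energy by at least $[2\kappa-PW(0)\|p\|^2]\|w\|^2$. Therefore

$$
P_c\ge P_0\equiv\frac{2\kappa}{b^{-3}+\frac12a^{-3}}. \tag{6}
$$

Theorem 2 below implies that $P_c$ is always finite.

We call the transition *first-order* if, for some $\eta>0$, every nonsymmetric ground state with $P<P_c+\eta$ has $\|w\|\ge\eta$. By Lemma 1, symmetric and nonsymmetric ground states then coexist at $P_c$. A supercritical pitchfork of ground states at $P_c$ is excluded in this case.

To a ground state $u$ we attach the quadratic form

$$
q_u(f)=\tfrac12\|f'\|^2+(2\kappa-\lambda)\|f\|^2-\tfrac P2\langle f^2,U*\sigma\rangle-P\langle pf,W*(pf)\rangle .
$$

Subtracting the two equations (5) and multiplying by $w$ gives

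$$
q_u(w)=0. \tag{7}
$$

**Lemma 2.** Suppose that for each symmetric ground state $u$ at $P=P_c$ there is $c>0$ with $q_u(f)\ge c\|f\|^2$. Then the transition is first-order.

*Proof.* Otherwise there are nonsymmetric ground states $u^j$ with $P_j\to P_c$ and $\|w^j\|\to0$. By Lemma 1, a translated subsequence converges in $H^1$ to a symmetric ground state $u$. Then $|q_{u^j}(f)-q_u(f)|\le o(1)\|f\|^2$, which contradicts (7). ∎

## III. THE ORDER OF THE SYMMETRY-BREAKING TRANSITION

### A. The result

Two universal constants enter. The first is the binding threshold of the inter-core DDI alone. Taking $a=1$, let

$$
N_*=\inf\left\{\frac{T(u)}{-\langle\rho_1,Q*\rho_2\rangle}:\ \|u\|=1,\ \langle\rho_1,Q*\rho_2\rangle<0\right\}. \tag{8}
$$

Two narrow bumps at distance $d$ show that $N_*<\infty$. Integration by parts gives $|\langle\rho_1,Q*\rho_2\rangle|\le\frac12\|\rho_1'\|_1\|\rho_2'\|_1\le T$, so $N_*\ge1$.

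The second constant belongs to the Kerr coupler, whose energy is

$$
E_0=\tfrac12\|p'\|^2+\tfrac12\|w'\|^2+2\kappa\|w\|^2-\int(p^4+6p^2w^2+w^4)\,dx .
$$

We use the classical fact [13] that, for $w=0$ and $\|p\|=1$, the minimum is $-1/6$, and nonnegative minimizing sequences converge in $H^1$, modulo translations, to $S/\sqrt2$. Here $S=\operatorname{sech}x$. Define

$$
\kappa_*=\sup\{\kappa:\ \inf_{\|u\|=1}E_0<-1/6\},\qquad C_*=2/\sqrt{\kappa_*}.
$$

**Theorem 1.**

(a) There is $\delta_0>0$ such that the transition is first-order whenever $\min(a/b,\ \kappa b^2)\le\delta_0$.

(b) One has $0<C_*<4/\sqrt3$. As $\kappa b^2\to0$, uniformly in $a$, and also as $a\to0$ at fixed $b$ and $\kappa$,

$$
P_c=(1+o(1))\,\min\{C_*b^2\sqrt\kappa,\ N_*a\}. \tag{9}
$$

(c) If $a/b\ge(3/2)^{1/5}$ and $\kappa b^2$ is large, then $P_c=P_0[1+O((\kappa b^2)^{-1/4})]$. Uniformly in $P$, every ground state obeys

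$$
\|u_1-u_2\|^2=\max(1-P_0/P,\,0)+O\big((\kappa b^2)^{-1/4}\big).
$$

Thus sufficiently thin pipes undergo a first-order transition even when $a\gg b$, and the coefficient of $b^2\sqrt\kappa$ is below $4/\sqrt3\approx2.31$, rather than equal to 3. For thick, well-separated pipes, any jump tends to zero.

### B. The local limit

The following lemma records the known subcriticality of the Kerr coupler [5–7] in the form needed here. We include a proof for completeness.

**Lemma 3.** $3/4<\kappa_*\le8$. For $\kappa\ge\kappa_*$ and $\|u\|=1$,

$$
E_0\ge-\tfrac16+2(\kappa-\kappa_*)\|w\|^2. \tag{10}
$$

*Proof.* If $E_0<0$, then $\frac12\|u'\|^2\le2\int\sigma^2\le2\|u'\|$, so $\|\sigma\|_\infty\le4$. Comparison with $(\sqrt\sigma,0)$ gives $E_0\ge-1/6+(2\kappa-16)\|w\|^2$. Hence $\kappa_*\le8$. Inequality (10) follows from the definition of $\kappa_*$, since $E_0$ is affine in $\kappa$.

Now set $\kappa=3/4$ and take

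$$
\sqrt2\,p=S+\tau^2f,\qquad \sqrt2\,w=\tau S^2,\qquad f=S^3+2xS'.
$$

With $L=-\partial_x^2+1-6S^2$, direct calculation gives

$$
(L+3)S^2=0,\quad Lf=6S^5-4S,\quad \langle S,f\rangle=-\tfrac23,\quad \langle S^5,f\rangle=\tfrac{176}{315}.
$$

Also $\int S^4=4/3$ and $\int S^8=32/35$. It follows that $\|u\|^2=1+O(\tau^4)$, and

$$
2E_0+\|u\|^2=\tfrac23+\tau^4\Big[\tfrac12\langle f,Lf\rangle-6\langle S^5,f\rangle-\tfrac12\!\int S^8\Big]+O(\tau^6)=\tfrac23-\tfrac45\tau^4+O(\tau^6).
$$

The left side is stationary at $\tau=0$, so normalizing $u$ changes it only by $O(\tau^6)$. Thus $\inf E_0<-1/6$ at $\kappa=3/4$, and hence at slightly larger $\kappa$. ∎

Call a sequence of parameters *local* if $P/b\to0$ and $P/a$ is bounded. For such a sequence we use *soliton units*, in which $P=2b^2$. In these units $b\to0$ and $a\ge cb^2$, and the hopping rate equals the scale-invariant quantity

$$
\tilde\kappa=4\kappa b^4/P^2 .
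$$

**Lemma 4.** Along a local sequence, in soliton units:

(i) $E(u)=E_0(u)+o(1)\|u\|_{H^1}^4$ for real $u$. Symmetric states of negative energy are bounded in $H^1$, and $e_s\to-1/6$.

(ii) Suppose that $\liminf\tilde\kappa>3/4$, and let $u$ be ground states that are bounded in $H^1$ and satisfy $\|w\|\to0$. Then eventually $q_u(f)\ge c\|f\|^2$.

*Proof.* We have $|P\hat K(k)-4|\le P|k|\int|x|K=4b|k|$. The bound $\mathsf K_0(z)\le C\ln(2+1/z)$ gives

$$
P\hat Q(k)\le Cb^2\ln(2+1/a)\,(1+k^2)=o(1)(1+k^2).
$$

Consequently,

$$
|P\langle f,K*g\rangle-4\langle f,g\rangle|+P|\langle f,Q*g\rangle|\le o(1)\|f\|_{H^1}\|g\|_{H^1}. \tag{11}
$$

Since $H^1$ is an algebra, this proves the first statement in (i). For a symmetric state of negative energy, $\hat Q\ge0$ gives $\frac12\|p'\|^2\le\int p^4\le\|p'\|$. The rest of (i) follows.

In (ii), $w\to0$ in $L^4$, and therefore

$$
\Big[\tfrac12\|p'\|^2-\int p^4\Big]+\Big[\tfrac12\|w'\|^2+2\tilde\kappa\|w\|^2\Big]\le-\tfrac16+o(1).
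$$

The second bracket must tend to zero, and a translate of $p$ tends to $S/\sqrt2$ in $H^1$. Hence $\lambda=E+PI\to-1/2$. By (11),

$$
q_u(f)=\tfrac12\|f'\|^2+(2\tilde\kappa+\tfrac12)\|f\|^2-3\int S^2f^2+o(1)\|f\|_{H^1}^2 .
$$

The operator $-\frac12\partial_x^2-3S^2$ has the positive eigenfunction $S^2$ with eigenvalue $-2$, which is thus the bottom of its spectrum. For $\tilde\kappa$ bounded away from $3/4$ from above, the leading form is therefore at least $c\|f\|_{H^1}^2$. ∎

### C. Asymptotics of the critical norm

We prove Theorem 1(b). The bounds on $C_*$ follow from Lemma 3.

*Upper bound from inter-core binding.* Take units with $a=1$. Since $\hat Q\ge0$, we have $e_s\ge-Pr^3/4$. On the other hand, any normalized state with nonnegative components has

$$
E\le T+P\langle\rho_1,Q*\rho_2\rangle+\kappa .
$$

Inserting a near-minimizer of (8) gives two conclusions. First,

$$
P_c\le(N_*+o(1))\,a\qquad\text{if } r\to0\text{ and }\kappa a^2\to0. \tag{12}
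$$

Second, for all $r$ below an absolute constant and all $\kappa$,

$$
P_c\le Ca(1+\kappa a^2). \tag{13}
$$

*Upper bound from the Kerr limit.* Let $\kappa b^2\to0$ with $a\ge cb^2\sqrt\kappa$. Fix $\kappa_1\in(0,\kappa_*)$, and take $P=2b^2\sqrt{\kappa/\kappa_1}$. This sequence is local, with $\tilde\kappa=\kappa_1$. A fixed state with $E_0<-1/6$ eventually has $E<e_s$, by Lemma 4(i). Letting $\kappa_1\uparrow\kappa_*$ gives $P_c\le(C_*+o(1))b^2\sqrt\kappa$.

If $\kappa b^2\to0$ and $a/(b^2\sqrt\kappa)$ is bounded, then $r\to0$ and $\kappa a^2\to0$, so (12) applies. It also applies when $a\to0$ at fixed $b$ and $\kappa$. Passing to subsequences on which $a/(b^2\sqrt\kappa)$ has a limit in $[0,\infty]$, we obtain the upper bound in (9).

*Lower bound.* Fix $\eta\in(0,1)$, and consider ground states with $P\le(1-\eta)\min\{C_*b^2\sqrt\kappa,N_*a\}$. In either limit the sequence is local, and $\tilde\kappa\ge\kappa_*/(1-\eta)^2$. In soliton units, (8) and $E<0$ give

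$$
\eta T\le T+P\langle\rho_1,Q*\rho_2\rangle\le\tfrac P2\sum_n\langle\rho_n,K*\rho_n\rangle\le2\|u'\| .
$$

So the states are bounded in $H^1$. Lemma 4(i) and (10) give $\|w\|\to0$. Lemma 4(ii) and (7) then give $w=0$ eventually. This proves (9). ∎

### D. The jump at the transition

We prove Theorem 1(a). Take any sequence with $\min(r,\kappa b^2)\to0$, set $P=P_c$, and let $u$ be symmetric ground states. By Lemma 2, it suffices to show that $q_u\ge c\|\cdot\|^2$ eventually along a subsequence. After passing to a subsequence, one of three cases holds.

*Case 1: $\kappa b^2\to0$.* By (9), the sequence is local and $\liminf\tilde\kappa\ge\kappa_*>3/4$. Lemma 4 applies.

*Case 2: $r\to0$, $\kappa b^2\ge c$, and $\kappa a^2$ is bounded.* By (13), $P\le Ca$. The sequence is local and $\tilde\kappa\to\infty$, so Lemma 4 applies again.

*Case 3: $r\to0$ and $\kappa a^2\to\infty$.* Take units with $a=1$. Then (13) gives $P\le C\kappa$, and $E<0$ gives

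$$
\langle\sigma,Q*\sigma\rangle\le\langle\sigma,K*\sigma\rangle\le r^3\to0 .
$$

As $\hat Q>0$ for $k\ne0$, the transform $\hat\sigma$ tends to zero in $L^2$ on compact sets not containing the origin. Since $|\hat\sigma|\le1$, we get $\|g*\sigma\|_\infty\to0$ for every Schwartz function $g$. Uniform approximation extends this to $g=|Q|$. Hence $\||W|*\sigma\|_\infty\to0$.

The operator $-\frac12\partial_x^2-\frac P2U*\sigma-\lambda$ annihilates the positive function $p$, so it is nonnegative. Also,

$$
2|p(x)f(x)p(y)f(y)|\le p(y)^2f(x)^2+p(x)^2f(y)^2 .
$$

Together these give

$$
q_u(f)\ge\big(2\kappa-P\||W|*\sigma\|_\infty\big)\|f\|^2=(2-o(1))\kappa\|f\|^2 .\qquad∎
$$

### E. The weakly-coupled system with thick pipes

We prove Theorem 1(c). With $z=x^2/a^2$,

$$
U'(x)=-3xa^{-5}\Big[(r^{-2}+z)^{-5/2}-\tfrac32(1-\tfrac23z)(1+z)^{-7/2}\Big].
$$

The bracket increases with $r$. At $r^5=3/2$ we have $1<r^2<7/5$, and Bernoulli's inequality shows that its first term is

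$$
\tfrac32(1+r^2z)^{-5/2}\ge\tfrac32(1+z)^{-7/2}.
$$

Hence $U\le U(0)$ for $r^5\ge3/2$.

By (6), only $P\ge P_0$ needs attention. Put $s=\|w\|^2$ and $s_0=(1-P_0/P)/2$. Then (4) gives

$$
E\ge-\tfrac P4U(0)+2\kappa s-PW(0)s(1-s)=-\tfrac P4U(0)+PW(0)\big[(s-s_0)^2-s_0^2\big].
$$

As a trial state, take $(p,w)=(\sqrt{1-s_0},\sqrt{s_0})\,g$, where $g^2$ is a Gaussian probability density of variance $(b^5/P)^{1/2}$. Since $|U''|+|W''|\le Cb^{-5}$, its energy exceeds the minimum of the right side by at most $C(P/b^5)^{1/2}$. Every ground state therefore has

$$
(s-s_0)^2\le C(b/P)^{1/2}\le C(\kappa b^2)^{-1/2}.
$$

Both assertions follow, because $\|u_1-u_2\|^2=2s$. ∎

## IV. POLARIZED AND STAGGERED SOLITONS

### A. The phase diagram at large norm

Let $m_n=\|u_n\|^2$ be the population fractions. Define

$$
r_*=(2/5)^{5/6},\qquad \Lambda=\big[(r_*/r)^3-1\big]\sqrt{P/b},
$$

$$
\beta_*=9(5/2)^{2/3},\qquad \Lambda_*=\sqrt{2(3+\beta_*)}-2\sqrt3\approx2.793 .
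$$

**Theorem 2.** Fix $b$ and $\kappa$.

(a) Fix $a/b>r_*$. For all sufficiently large $P$, the ground state is unique up to translation, phase and exchange of the cores. Both components are even about a common center. The state is *polarized*: $\min(m_1,m_2)=O(P^{-2})$.

(b) Fix $a/b<r_*$. For all sufficiently large $P$, the ground state is again unique up to these symmetries. After a translation,

$$
u_2(x)=u_1(-x),\qquad m_1=m_2=\tfrac12 .
$$

The state is *staggered*: its components concentrate, on the scale $P^{-1/4}$, at two points whose distance tends to $\sqrt{3/2}\,a$.

(c) Let $\eta\in(0,1/2)$, and let $r$ range over a compact subset of $(0,\infty)$. For all sufficiently large $P$, every ground state has either $|m_1-m_2|\ge1-\eta$ or $|m_1-m_2|\le\eta$. The first alternative holds if $\Lambda\le\Lambda_*-\eta$, and the second if $\Lambda\ge\Lambda_*+\eta$.

In (a) and (b), the ground states form two disjoint orbits under translations and phase shifts. Lemma 1 and continuity in time make each orbit stable.

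Part (c) gives the phase boundary

$$
\frac ab=r_*\Big[1-\frac{\Lambda_*}{3}\sqrt{b/P}+o(P^{-1/2})\Big]. \tag{14}
$$

The two phases coexist on it. Indeed, fix $r$ slightly below $r_*$, and consider the interval of norms with $|\Lambda-\Lambda_*|\le\eta$. The norms admitting each alternative form two nonempty sets that cover this interval. They are closed by Lemma 1, so they intersect.

For such $r$, the ground state is symmetric at small $P$ and polarized at intermediate $P$. It then jumps to the staggered phase at $P\simeq b\,[\Lambda_*r_*/(3(r_*-r))]^2$.

### B. Selection of the phase

We prove part (c). Set $b=1$ and $\varepsilon=P^{-1/4}$. Consider ground states along a sequence with $P\to\infty$. Passing to a subsequence, we may assume that $a$ and $m_1$ converge, and that $\Lambda$ has a limit in $[-\infty,\infty]$.

By (2), $Q_m=(r_*/a)^3$, so $\Lambda=(Q_m-1)\varepsilon^{-2}$. Equation (3) becomes

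$$
\varepsilon^2(E+P/2)=D(u)-\Lambda m_1m_2+O(\varepsilon^2),
$$

$$
D=\varepsilon^2T+\varepsilon^{-2}\Big[\tfrac12\sum_n\langle\rho_n,(1-K)*\rho_n\rangle+\langle\rho_1,(Q+Q_m)*\rho_2\rangle\Big].
$$

Every term of $D$ is nonnegative. Near its zeros each kernel is harmonic, as in the theory of strongly nonlocal solitons [14]. For population fractions $(m,1-m)$, put

$$
\Omega_1^2=3m+\beta(1-m),\quad \Omega_2^2=3(1-m)+\beta m,\quad G(m)=\tfrac12[m\Omega_1+(1-m)\Omega_2].
$$

*Upper bound.* Take trial components proportional to $\exp[-\Omega_n(x-x_n)^2/2\varepsilon^2]$, with $x_1=0$ and $x_2=d$. They have $D=G(m)+o(1)$. So, for every fixed $m\in[0,1]$, ground states satisfy

$$
D-\Lambda m_1m_2\le G(m)-\Lambda m(1-m)+o(1). \tag{15}
$$

Use $m=1$ when $\Lambda\le0$, and $m=1/2$ when $\Lambda>0$. This shows that $D$ is bounded. It also shows that $m_1m_2\to0$ if $\Lambda\to-\infty$, and $m_1m_2\to1/4$ if $\Lambda\to+\infty$.

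*Localization.* Let $\chi(x)=\max(-1,\min(x,1))$. Then $1-K\ge c\chi^2$ and $Q(x)+Q_m\ge c\chi(|x|-d)^2$.

The first inequality shows that each component with a positive limiting population has a center $x_n$ such that

$$
\int\chi_n^2\rho_n\le C\varepsilon^2,\qquad \chi_n(x)=\chi(x-x_n). \tag{16}
$$

If both populations stay positive, the second inequality gives $|x_2-x_1|=d+O(\varepsilon)$. After a translation and a reflection, we may take $x_1=0$ and $x_2=d$.

The profiles $\varepsilon^{1/2}u_n(x_n+\varepsilon y)$ are bounded in $H^1$, and are tight by (16). A subsequence converges strongly in $L^2$ to limits $\Phi_n$. Let $y_n$ be the center of mass of $\Phi_n^2$, and let $m_n$ in the next formula stand for the limiting populations. Fatou's lemma gives

$$
\liminf D\ge\sum_n\Big[\tfrac12\|\Phi_n'\|^2+\tfrac12\Omega_n^2\|(y-y_n)\Phi_n\|^2\Big]+\tfrac\beta2m_1m_2(y_1-y_2)^2\ge G(m_1). \tag{17}
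$$

If one population tends to zero, we drop all terms containing that component, and (17) still holds. Equality in the last step requires oscillator ground states with a common center.

*Minimization over the populations.* If $\Lambda$ has a finite limit, then $a\to r_*$ and $\beta\to\beta_*>3$. By (15) and (17), the limit of $m_1$ minimizes $G(m)-\Lambda m(1-m)$.

Write $m=(1+\zeta)/2$, $A=(3+\beta_*)/2$ and $\theta=(\beta_*-3)/(\beta_*+3)\in(0,1)$. Expand $\sqrt{1-z}=1-\sum_{k\ge1}\gamma_kz^k$, where every $\gamma_k$ is positive. Then

$$
G=\tfrac{\sqrt A}4\big[(1+\zeta)\sqrt{1-\theta\zeta}+(1-\zeta)\sqrt{1+\theta\zeta}\big]
=\tfrac{\sqrt A}2\Big[1-\sum_{j\ge1}\big(\gamma_{2j-1}\theta^{2j-1}+\gamma_{2j}\theta^{2j}\big)\zeta^{2j}\Big].
$$

Thus $G$ is strictly concave as a function of $\zeta^2\in[0,1]$, while $m(1-m)=(1-\zeta^2)/4$ is affine in $\zeta^2$. The minimum can only lie at an endpoint. The endpoint values are $\sqrt3/2$ at $\zeta^2=1$ and $\sqrt A/2-\Lambda/4$ at $\zeta=0$. They coincide exactly at $\Lambda=\Lambda_*$. Since the sequence was arbitrary, part (c) follows. ∎

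In all cases, (15) and (17) also give $D-G(m_1)\to0$. The limiting profiles are therefore the Gaussians just described.

### C. Uniqueness and exact cross-symmetry

We prove parts (a) and (b) by rescaling the difference of two hypothetical ground states. This strategy is familiar from local uniqueness problems for condensates [15]. The additional feature here is the transfer of atoms between the cores, which the linear operator alone does not control.

Fix $a\ne r_*$. For $a>r_*$, label the majority component as the first. For $a<r_*$, orient the state so that $x_1=0$ and $x_2=d$. In both cases, a further translation by $O(\varepsilon)$ enforces

$$
\int\chi\rho_1=0. \tag{18}
$$

Such a translation exists because $\int\chi(x-s)\rho_1\,dx=-sm_1+O(\varepsilon)$ for $|s|\le1$. The limiting Gaussians are now centered at $y=0$.

Suppose that two different ground states $u$ and $v$, normalized in this way, exist along a sequence $P\to\infty$. Put $\xi=v-u$ and $\Delta_n=(u_n+v_n)\xi_n$. Let $H$, $V_n$ and $\lambda$ be those of Eq. (5) for $u$. Since $I$ is quadratic in the densities,

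$$
0=E(v)-E(u)=\langle\xi,(H-\lambda)\xi\rangle+PI(\Delta). \tag{19}
$$

**The staggered case.** Here $Q_m>1$. Both profiles tend to the same Gaussian $\Phi$, with $\|\Phi\|^2=1/2$ and frequency $\Omega=\sqrt{(3+\beta)/2}$.

*Step 1: the potentials.* By (16), $V_n$ converges, uniformly together with two derivatives, to

$$
\tfrac12[-K(x-x_n)+Q(x-x_{3-n})].
$$

This function has its unique global minimum at $x_n$, with second derivative $\Omega^2$. The minimum lies strictly below its limit at infinity.

Up to $O(\varepsilon^2)$, $V_n'(x_n)$ is a linear combination of the moments $\int\chi_j\rho_j$. These are $o(\varepsilon)$, by (16) and the centering of $\Phi$. Hence $Y_n=\varepsilon^{-2}[V_n-V_n(x_n)]$ satisfies

$$
Y_n\ge c\varepsilon^{-2}\chi_n^2-C,\qquad Y_n(x_n+\varepsilon y)\to\tfrac12\Omega^2y^2\ \text{ locally uniformly}. \tag{20}
$$

Passing to the limit in the rescaled Eq. (5), tested against a fixed positive test function, gives

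$$
h_n\equiv\varepsilon^{-2}V_n(x_n)-\varepsilon^2\lambda\to-\Omega/2 .
$$

*Step 2: the interaction term.* Define

$$
\|\xi\|_X^2=\sum_n\big(\varepsilon^2\|\xi_n'\|^2+\varepsilon^{-2}\|\chi_n\xi_n\|^2+\|\xi_n\|^2\big),
$$

$$
\nu=\int\Delta_1=-\int\Delta_2,\qquad M_n=\int\chi_n\Delta_n .
$$

By (18), $M_1=0$. By (16) and the Cauchy-Schwarz inequality,

$$
\int|\chi_n\Delta_n|\le C\varepsilon\|\xi\|,\qquad \int\chi_n^2|\Delta_n|\le C\varepsilon^2\|\xi\|_X .
$$

In coordinates $s,s'$ measured from the centers, the kernels in $I$ are $F=-\frac12K(s-s')$ and $F=Q(s-s'-d)$. Each is bounded with bounded derivatives and is stationary at the origin. Taylor's theorem therefore gives, on the whole plane,

$$
F=F(0,0)+B_1(s)+B_2(s')+F_{ss'}(0,0)\chi(s)\chi(s')+R .
$$

Here $B_1(s)=F(s,0)-F(0,0)$ and $B_2(s')=F(0,s')-F(0,0)$ are $O(\chi^2)$, and

$$
|R|\le C|\chi(s)\chi(s')|\,\big(|\chi(s)|+|\chi(s')|\big).
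$$

Inserting this expansion yields

$$
I(\Delta)=(Q_m-1)\nu^2-\tfrac32M_2^2+O\big(\varepsilon^2|\nu|\,\|\xi\|_X+\varepsilon^3\|\xi\|_X^2\big). \tag{21}
$$

The first term is positive. It is this term that penalizes a transfer of atoms between the cores.

*Step 3: the contradiction.* Multiply (19) by $\varepsilon^2$ and drop the nonnegative hopping term. Absorb the mixed error in (21) by Young's inequality. The result is

$$
\sum_n\int\Big[\tfrac12\varepsilon^2\xi_n'^2+(Y_n+h_n)\xi_n^2\Big]+\frac{(Q_m-1)\nu^2}{2\varepsilon^2}-\frac{3M_2^2}{2\varepsilon^2}\le C\varepsilon\|\xi\|_X^2. \tag{22}
$$

By (20) and $|M_2|\le C\varepsilon\|\xi\|$, this implies $\|\xi\|_X\le C\|\xi\|$ and $|\nu|\le C\varepsilon\|\xi\|$.

A subsequence of the functions $\varepsilon^{1/2}\xi_n(x_n+\varepsilon y)/\|\xi\|$ therefore converges, weakly in $H^1$ and strongly in $L^2$, to limits $\Xi_n$ with $\|\Xi\|=1$. The bound on $\nu$ gives $\langle\Phi,\Xi_n\rangle=0$ for both $n$. Also $M_2/(\varepsilon\|\xi\|)\to2\langle y\Phi,\Xi_2\rangle$.

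Dividing (22) by $\|\xi\|^2$ and passing to the limit gives

$$
0\ge\sum_n\big\langle\Xi_n,(-\tfrac12\partial_y^2+\tfrac12\Omega^2y^2-\tfrac12\Omega)\Xi_n\big\rangle-6\langle y\Phi,\Xi_2\rangle^2 .
$$

The oscillator gap is $\Omega$, and $\|y\Phi\|^2=1/(4\Omega)$. The right side is thus at least

$$
\Omega-\frac3{2\Omega}=\frac\beta{2\Omega}>0,
$$

a contradiction. The normalized ground state is unique for large $P$.

Finally, $(u_2(s-x),u_1(s-x))$ is a ground state with the same orientation as $u$. It satisfies (18) for some $s=d+O(\varepsilon)$. By uniqueness it equals $u$. Translating by $s/2$ proves part (b).

**The polarized case.** Now $Q_m<1$, $m_2\to0$ and $\lambda=-P(1+o(1))$. Since $V_2\ge-Q_m-m_2$, we have $PV_2-\lambda\ge cP$. Multiplying the second equation (5) by $u_2$ gives $cPm_2\le\kappa\sqrt{m_2}$, so $m_2=O(P^{-2})$. The same bound holds for $v$.

Step 1 applies to $n=1$, with limiting potential $-K$ and $\Omega=\sqrt3$. Moreover, $|\nu|\le\|\Delta_2\|_1\le C\varepsilon^4\|\xi\|$. In the definition of $\|\xi\|_X^2$, keep only $\|\xi_2\|^2$ from the second component. Step 2, together with $M_1=0$, then gives $I(\Delta)=O(\varepsilon^3)\|\xi\|_X^2$. Equation (19) becomes

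$$
\int\Big[\tfrac12\varepsilon^2\xi_1'^2+(Y_1+h_1)\xi_1^2\Big]+c\varepsilon^{-2}\|\xi_2\|^2\le C\varepsilon\|\xi\|_X^2 .
$$

As before, $\|\xi\|_X\le C\|\xi\|$, and now $\|\xi_2\|/\|\xi\|\to0$. The rescaled first component has a limit $\Xi_1$ of unit norm, orthogonal to the Gaussian. The oscillator gap gives $0\ge\sqrt3$, a contradiction.

Reflection preserves the normalization (18), so the unique ground state is even. This proves part (a). ∎

## V. CONCLUSION

We have determined the ground states of the dipolar coupler of Ref. [9] in several limiting regimes. The exchange symmetry breaks through a first-order transition whenever $a/b$ or $\kappa b^2$ is small. The critical norm is $C_*b^2\sqrt\kappa$ for thin pipes, crosses over to $N_*a$ for close cores, and approaches $P_0$ for thick, well-separated pipes.

At large norm, the ratio $a/b=(2/5)^{5/6}$ separates two kinds of broken symmetry. Above it, the atoms collect in one core. Below it, they divide equally and the components shift along the axis. The two phases meet on the first-order line (14).

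The constant $\delta_0$ and the norm beyond which Theorem 2 applies come from compactness arguments and are not explicit. In particular, Theorem 1 does not conflict with the supercritical bifurcation computed in Ref. [9] at $\kappa b^2=0.16$; it shows that this behavior cannot extend to all $a>b$. For thick pipes we have bounded the jump, without proving that it is exactly zero. All results concern Eq. (1), which omits contact interactions and the transverse averaging of the inter-core kernel. Including these effects, and locating the point where the first-order line ends, are natural next steps.
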